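# Coarse kernels for stable mixed commutator length: solvable quotients and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\le L$ be normal subgroups of a group $G$, and suppose that the space $\mathcal W(G,L,N)$ of non-extendable invariant quasimorphisms has finite dimension $\ell$. Kawasaki, Kimura, Maruyama, Matsushita and Mimura showed, for certain abelian quotients and later for nilpotent quotients of finitely generated groups, that the comparison map from $\operatorname{scl}_{G,N}$ to $\operatorname{scl}_{G,L}$ has coarse kernel $\mathbb Z^\ell$. We prove this for arbitrary $G$ whenever $L/N$ is solvable, or even locally virtually solvable. We also show that it fails in general, and we list all possible outcomes: the coarse kernel either does not exist or is $\mathbb Z^k$ with $0\le k\le\ell$. For $\ell\ge1$, every outcome occurs for a finitely generated group.

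## 1. Introduction

Write $[g,x]=gxg^{-1}x^{-1}$ and ${}^gx=gxg^{-1}$. For $N\trianglelefteq G$, let $\operatorname{cl}_{G,N}$ be the word length on $[G,N]$ with respect to $\{[g,x]:g\in G,\ x\in N\}$. Put
$$\operatorname{scl}_{G,N}(y)=\lim_{n\to\infty}\frac{\operatorname{cl}_{G,N}(y^n)}n,\qquad d_N(y,y')=\operatorname{scl}_{G,N}(y^{-1}y').$$
The function $d_N$ is bi-invariant and satisfies the triangle inequality up to an additive error $1/2$.

Let $Q(N)^G$ be the space of $G$-invariant homogeneous quasimorphisms on $N$, and let $H^1(N)^G$ be its subspace of homomorphisms. For normal subgroups $N\le L$ of $G$, put
$$\mathcal W(G,L,N)=Q(N)^G\big/\big(H^1(N)^G+Q(L)^G|_N\big),\qquad W(G,N)=\mathcal W(G,G,N).$$

We study the identity map
$$\iota:([G,N],d_N)\longrightarrow([G,N],d_L)$$
in the language of coarse groups [6]. A *coarse homomorphism* is a controlled map that is multiplicative up to bounded error. A *coarse kernel* of $\iota$ is a $d_L$-bounded set $A\subseteq[G,N]$ such that every $d_L$-bounded subset of $[G,N]$ lies within bounded $d_N$-distance of $A$. We give $\mathbb Z^\ell$ and $\mathbb R^\ell$ the $\ell^1$-norm.

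### Previous results

The following are due to Kawasaki, Kimura, Maruyama, Matsushita and Mimura. Suppose that $\dim\mathcal W(G,L,N)=\ell<\infty$.

* The main theorem of [1] gives the coarse kernel $\mathbb Z^\ell$ when $(L,N)=(\gamma_{q-1}G,\gamma_qG)$, and for some related triples. In all these cases $[G,L]\le N$.
* For $L=G$, they show in [2] that $\operatorname{scl}_G$ and $\operatorname{scl}_{G,N}$ are bi-Lipschitz equivalent on $[G,N]$ exactly when $W(G,N)=0$. They also show that the analogue of $\iota$ for *rational chains* has coarse kernel $\mathbb R^\ell$, with no hypothesis on $G/N$.
* The best result I know for group elements is [3, Theorem A]. If $G$ is finitely generated, $L=G$ and $G/N$ is **nilpotent**, then the coarse kernel is $\mathbb Z^\ell$ and $([G,N],d_N)\cong\mathbb Z^\ell\times([G,G],d_G)$. Theorem C of [3] is the analogue for consecutive terms of the lower central series.

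### New results

A group is *locally virtually solvable* if each of its finitely generated subgroups is virtually solvable.

**Theorem A.** Let $N\le L$ be normal subgroups of any group $G$, with $L/N$ locally virtually solvable. Suppose that $\dim\mathcal W(G,L,N)=\ell<\infty$. There are coarse homomorphisms
$$\Phi:([G,N],d_N)\to\mathbb Z^\ell,\qquad \Psi:\mathbb Z^\ell\to([G,N],d_N)$$
with the following properties.

1. $\Psi$ is a quasi-isometric embedding, $\Phi\Psi=\mathrm{id}$, and $\operatorname{cl}_{G,L}$ is bounded on $\Psi(\mathbb Z^\ell)$.
2. On every $d_L$-bounded set, $\Phi$ is a quasi-isometric embedding and $\Psi\Phi$ is at bounded $d_N$-distance from the identity. Hence $\Psi(\mathbb Z^\ell)$ is a coarse kernel of $\iota$.
3. The map $y\mapsto(\Phi(y),y)$ is a quasi-isometry and an isomorphism of coarse groups
$$([G,N],d_N)\cong\mathbb Z^\ell\times([G,N],d_L).$$
4. If $G$ is finitely generated and $G/N$ is nilpotent-by-(virtually polycyclic), the last factor may be replaced by $([G,L],d_L)$.

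Without the assumption of finite dimension, we still have
$$\dim\mathcal W(G,L,N)=\sup\{\operatorname{asdim}(A,d_N):A\subseteq[G,N]\text{ is }d_L\text{-bounded}\}\tag{1}$$
in $\mathbb Z_{\ge0}\cup\{\infty\}$.

This contains Theorem A of [1] and Theorems A and C of [3]. Part 4 covers, for example, polycyclic, metabelian and solvable linear quotients.

For amenable $G/N$, the space $W(G,N)$ embeds in $H^2(G;\mathbb R)$ by [4, Theorem 1.10], and $\mathcal W(G,L,N)$ is a quotient of $W(G,N)$. So parts 1–3 apply to every finitely presented $G$ with $G/N$ solvable, for every $L$.

**Theorem B.**

1. For any triple with $\dim\mathcal W(G,L,N)=\ell<\infty$, a coarse kernel of $\iota$, if it exists, is isomorphic as a coarse group to $\mathbb Z^k$ for some $k\le\ell$.
2. For all $0\le k\le\ell$ there are a finitely generated $G$ and $N\trianglelefteq G$ with $\dim W(G,N)=\ell$ such that $\iota$ (for $L=G$) has coarse kernel $\mathbb Z^k$.
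3. For every $\ell\ge1$ there are a finitely generated $G$ and $N\trianglelefteq G$ with $\dim W(G,N)=\ell$ such that $\iota$ (for $L=G$) has no coarse kernel.

Thus the theorem of [2] for rational chains does not pass to group elements. The case $(k,\ell)=(0,1)$, combined with [2], also shows that $d_N$ and $d_G$ can be coarsely equivalent on $[G,N]$ without being bi-Lipschitz equivalent.

Theorem A rests on the following algebraic result.

**Theorem C.** Let $H$ be generated by $d$ elements and let $K\trianglelefteq H$. If $K$ is solvable of derived length $s$, then
$$\operatorname{cl}_{H,K}(x^{2^s})\le4d(2^s-1)\qquad\text{for all }x\in[H,K].$$
If $K$ is virtually solvable, there are $e,n\ge1$ with $\operatorname{cl}_{H,K}(x^e)\le n$ for all $x\in[H,K]$.

Rhemtulla [10] proved that finitely generated solvable groups of derived length at most three have finite commutator width. To my knowledge the question is open for arbitrary derived length. Theorem C gives a uniform bound after taking a fixed power, which suffices for coarse kernels.

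I do not settle Theorem A for all amenable quotients, nor part 4 for all solvable quotients.

## 2. Preliminaries

Write $D(\nu)$ for the defect of a quasimorphism $\nu$. We use the following standard facts [9]. A quasimorphism of defect $\Delta$ is within $\Delta$ of its homogenization, which has defect at most $2\Delta$. A homogeneous quasimorphism is conjugation invariant, additive on commuting elements, and bounded by its defect on commutators. It descends to the quotient by any normal subgroup on which it vanishes.

We also use three cited results.

**(F1)** The space $\mathcal Q_N=Q(N)^G/H^1(N)^G$ is a Banach space under $D$ [4, Theorem 7.4]. For $y\in[G,N]$, let $\hat y\in\mathcal Q_N^*$ be evaluation at $y$. Mixed Bavard duality [5] says that $\|\hat y\|=2\operatorname{scl}_{G,N}(y)$. In particular,
$$\|\widehat{yy'}-\hat y-\hat y'\|\le1,\qquad \big|\,2d_N(y,y')-\|\hat y-\hat y'\|\,\big|\le1.\tag{2}$$

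**(F2)** For any group, each class in $H_b^2(\,\cdot\,;\mathbb R)$ has a unique *homogeneous* representative, meaning a bounded cocycle $c$ with $c(x^m,x^n)=0$ for all $x,m,n$ (Bouarich; see [8, Chapter 2]). If $L/N$ is amenable, restriction is an isomorphism $H_b^2(L;\mathbb R)\to H_b^2(N;\mathbb R)^L$ [7, Theorem 12.4.2].

**(F3)** (Schreiber; see [12].) Suppose that $0\in X=-X\subseteq\mathbb Z^\ell$ and $X+X\subseteq X+E$ for a finite set $E$. Then $X$ is at finite Hausdorff distance from a linear subspace of $\mathbb R^\ell$.

The next lemma is essentially contained in [1, Sections 5–6].

**Lemma 1.** Suppose that $\nu_1,\dots,\nu_\ell\in Q(N)^G$ span $\mathcal W(G,L,N)$, and put $\boldsymbol\nu=(\nu_1,\dots,\nu_\ell)$. Then $y\mapsto(\boldsymbol\nu(y),y)$ is a coarse homomorphism and a quasi-isometric embedding
$$([G,N],d_N)\to\mathbb R^\ell\times([G,N],d_L).$$

*Proof.* The map $\mathcal Q_L\oplus\mathbb R^\ell\to\mathcal Q_N$ given by $(\psi,a)\mapsto\psi|_N+\sum a_i\nu_i$ is a bounded linear surjection. By the open mapping theorem, every element of norm at most $1$ has a preimage of norm at most some constant $C$. Evaluating at $y$ and using (F1) gives
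$$\operatorname{scl}_{G,N}(y)\le C\big(\operatorname{scl}_{G,L}(y)+\|\boldsymbol\nu(y)\|\big).$$
Applied to $y^{-1}y'$, this is the required lower estimate. The upper estimate and coarse multiplicativity follow from $d_L\le d_N$ and (2). ∎

## 3. Commutators in solvable groups

Let $H=\langle g_1,\dots,g_d\rangle$ and $K\trianglelefteq H$. Put $K'=[K,K]$ and $S=\{[h,v]:h\in H,\ v\in K\}$, and let $S^n$ be the set of products of $n$ elements of $S$. We use the identities
$$[gh,v]=[g,{}^hv]\,[h,v],\qquad [g^{-1},v]=[g,{}^{g^{-1}}v]^{-1}.\tag{3}$$
The set $S$ contains $1$ and is closed under conjugation and inversion. For $x=(x_1,\dots,x_d)\in K^d$, define
$$\omega(x)=[g_1,x_1]\cdots[g_d,x_d]\in S^d.$$

**Lemma 2.**

(a) $[H,K]=\omega(K^d)\,K'$.

(b) If $K'$ is central in $H$, then $c^2\in S^{2d}$ for every $c\in K'$.

(c) If $K_0\trianglelefteq H$ is a finite-index subgroup of $K$, then $[H,K]/[H,K_0]$ is finite.

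(d) If $K\le P\trianglelefteq H$ and $P$ is normally generated in $H$ by $r$ elements, then $[H,K]\subseteq S^{d+r}\,[H,[P,K]]$.

Parts (a), (c) and (d) are standard arguments in the style of Stroud and Rhemtulla; see [10, 11]. The key step is (b), which needs no finiteness assumption on $K$. Its proof isolates the odd part of the quadratic map $\omega$.

*Proof.* (a) Modulo $K'$, the map $\omega$ is a homomorphism. Its image contains every $[g_i,v]$, and hence, by (3), every $[h,v]$.

(b) Write $K/K'$ additively. Since $K'$ is central, $\omega(x)\in K$ depends only on the class of $x$ in $(K/K')^d$. For $u,v\in K$ we have $[g,uv]=[g,u][g,v][u,[g,v]]$. Reordering factors therefore gives
$$\omega(x+x')=\omega(x)\,\omega(x')\,\beta(x,x'),$$
where
$$\beta(x,x')=\prod_i[x_i,[g_i,x_i']]\ \prod_{i<j}\big[[g_i,x_i'],[g_j,x_j]\big]\in K'.$$
The commutator pairing $K/K'\times K/K'\to K'$ is biadditive, and $v\mapsto[g_i,v]K'$ is additive. Hence $\beta$ is biadditive, and so $\beta(-x,-x')=\beta(x,x')$. It follows that
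$$\Omega=\big\{(\omega(x)z,\ \omega(-x)z):x\in(K/K')^d,\ z\in K'\big\}$$
is a subgroup of $K\times K$.

This subgroup contains $([g_i,v],[g_i,v^{-1}])$ for all $i$ and all $v\in K$. By (3), it contains $([h,v],[h,v^{-1}])$ for all $h\in H$ and $v\in K$. When $h\in K$ we have $[h,v^{-1}]=[h,v]^{-1}$. Taking products, we get $(c,c^{-1})\in\Omega$ for every $c\in K'$.

Thus $c=\omega(x)z$ and $c^{-1}=\omega(-x)z$ for some $x$ and $z$. Consequently
$$c^2=\omega(x)\,\omega(-x)^{-1}\in S^{2d}.$$

(c) Work modulo $[H,K_0]$, so that $K_0$ is central. Then $K'$ is finite by Schur's theorem. Also $\omega(x)$ depends only on the class of $x$ in the finite set $(K/K_0)^d$. Now apply (a).

(d) Let $p_1,\dots,p_r$ normally generate $P$. Work modulo $[H,[P,K]]$, so that $[P,K]$ is central. The commutator map on $P\times K$ is then bimultiplicative, and $[{}^hp_j,v]=[p_j,{}^{h^{-1}}v]$. So every element of $[P,K]$ has the form $\prod_{j=1}^r[p_j,v_j]$ with $v_j\in K$. Since $K'\le[P,K]$, part (a) finishes the proof. ∎

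*Proof of Theorem C.* Let $K^{(j)}$ be the derived series of $K$, and put $m_j=4d(2^j-1)$. For $x\in[H,K]$ we show by induction that
$$x^{2^j}\in S^{m_j}[H,K^{(j)}].$$
This is clear for $j=0$. If it holds for $j$, then Lemma 2(a), applied to $K^{(j)}$, gives $x^{2^j}=bc$ with $b\in S^{m_j+d}$ and $c\in K^{(j+1)}$.

Modulo $[H,K^{(j+1)}]$, the subgroup $K^{(j+1)}$ is central. In this quotient, Lemma 2(b) gives
$$x^{2^{j+1}}=b^2c^2\in S^{2m_j+4d}=S^{m_{j+1}}.$$
This completes the induction, and $j=s$ gives the first assertion.

If $K$ is virtually solvable, its largest solvable normal subgroup $K_0$ is characteristic and has finite index. By Lemma 2(c), a fixed power of every $x\in[H,K]$ lies in $[H,K_0]$. Apply the first assertion to $K_0$. ∎

**Lemma 3.** If $H$ is finitely generated and nilpotent-by-(virtually polycyclic), then $\operatorname{cl}_{H,K}$ is bounded for every $K\trianglelefteq H$.

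*Proof.* Choose normal subgroups $P_0\ge\dots\ge P_t$ of $H$ such that $H/P_0$ is finite, each $P_i/P_{i+1}$ is finitely generated abelian, and $P_t$ is nilpotent. Put $P_i=P_t$ for $i>t$. Each $H/P_i$ is finitely presented, so each $P_i$ is finitely normally generated.

Set $K_0=K\cap P_0$ and $K_{i+1}=[P_i,K_i]$. Then $K_i\le K\cap P_i$, and $K_i=1$ for large $i$ because $P_t$ is nilpotent. Apply Lemma 2(c) to $K_0\le K$, and then Lemma 2(d) to each pair $K_i\le P_i$. ∎

## 4. Proof of Theorem A

Call $\zeta\in\mathcal Q_N^*$ *realizable* if there are elements $y_m\in[G,N]$, for $m\in\mathbb Z$, such that
$$\sup_m\operatorname{cl}_{G,L}(y_m)<\infty,\qquad \sup_m\|\hat y_m-m\zeta\|<\infty.$$
Every element of $Q(L)^G$ is bounded on such a sequence. Hence a realizable $\zeta$ vanishes on $Q(L)^G|_N$, and is a functional on $\mathcal W(G,L,N)$.

**Proposition 4.** If $L/N$ is locally virtually solvable, the realizable functionals separate the points of $\mathcal W(G,L,N)$.

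The proof uses a central extension. The model is the use of lifted circle actions and the translation number in [13].

*Proof.* **Step 1: a central extension.** The group $L/N$ is amenable. By (F2), for each $\nu\in Q(N)^G$ there is a unique homogeneous bounded cocycle $c_\nu$ on $L$ with
$$c_\nu(x,y)=\nu(xy)-\nu(x)-\nu(y)\qquad(x,y\in N).$$
By uniqueness, $c_\nu$ is invariant under conjugation by $G$.

Let $V$ be the additive group of all functions $Q(N)^G\to\mathbb R$, and let $c=(c_\nu)_\nu$, a $V$-valued cocycle. Define $\tilde L=V\times L$ with the product
$$(s,x)(t,y)=(s+t+c(x,y),\,xy).$$
We identify $V$ with the central subgroup $V\times\{1\}$. The group $G$ acts on $\tilde L$ by the automorphisms ${}^g(s,x)=(s,{}^gx)$.

Each function $\phi_\nu(s,x)=s(\nu)$ is a $G$-invariant homogeneous quasimorphism on $\tilde L$, of defect $\|c_\nu\|_\infty$. An element of $\tilde L$ is determined by its image in $L$ together with its values under all the $\phi_\nu$. Since each $\phi_\nu$ is conjugation invariant, conjugation by $(s,x)$ equals the action of $x\in G$.

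Define $j:N\to\tilde L$ by $j(x)=\big((\nu(x))_\nu,\,x\big)$. This is a $G$-equivariant homomorphism with $\phi_\nu\circ j=\nu$. In particular $J=j([G,N])$ is normal in $\tilde L$. The kernel of $\tilde L/J\to L/N$ is $Vj(N)/J$, which is abelian. So $\tilde L/J$ is locally virtually solvable.

Put $\tilde S=\{{}^ga\cdot a^{-1}:g\in G,\ a\in\tilde L\}$. This set contains all commutators of $\tilde L$ and is closed under conjugation and inversion. Its image in $L$ consists of elements $[g,x]$ with $x\in L$. Moreover $|\phi_\nu|\le\|c_\nu\|_\infty$ on $\tilde S$.

**Step 2: detecting a class.** Let $\nu_0\in Q(N)^G$ be nonzero in $\mathcal W(G,L,N)$. We claim that some $z\in V\cap\langle\tilde S\rangle$ has $z(\nu_0)\ne0$.

Suppose not. Then $s\mapsto s(\nu_0)$ descends to the image of $V$ in the abelian group $\tilde L/\langle\tilde S\rangle$. Since $\mathbb R$ is divisible, it extends to that whole group. This gives a $G$-invariant homomorphism $h:\tilde L\to\mathbb R$ which agrees with $\phi_{\nu_0}$ on $V$.

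Now $\phi_{\nu_0}-h$ descends to some $\psi\in Q(L)^G$. Hence $\nu_0=\psi|_N+h\circ j$ is zero in $\mathcal W(G,L,N)$, a contradiction.

**Step 3: powers of $z$.** Write $z=\prod_{i=1}^r{}^{g_i}a_i\cdot a_i^{-1}$. Let $\Lambda\le\tilde L$ be generated by the $2r$ elements $a_i$ and ${}^{g_i}a_i$. For $m\in\mathbb Z$ put
$$t_m=\prod_{i=1}^r{}^{g_i}(a_i^m)\,a_i^{-m}\in\tilde S^r.$$
Then $z^m=u_mt_m$ with $u_m\in[\Lambda,\Lambda]$.

The group $\Lambda J/J$ is finitely generated and virtually solvable. By Theorem C there are $e,n\ge1$, independent of $m$, with $u_m^e\in J\tilde S^n$. Therefore
$$z^{em}=(u_mt_m)^e\in u_m^e\,\tilde S^{er}\subseteq J\,\tilde S^{n'},\qquad n'=n+er.$$
So there are $y_m\in[G,N]$ and $b_m\in\tilde S^{n'}$ with $j(y_m)=z^{em}b_m$.

Projecting to $L$ gives $\operatorname{cl}_{G,L}(y_m)\le n'$. Applying $\phi_\nu$ gives
$$|\nu(y_m)-me\,z(\nu)|\le2n'\|c_\nu\|_\infty\qquad\text{for all }m\text{ and }\nu.$$
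Thus $\zeta(\nu)=e\,z(\nu)$ is the pointwise limit of the functionals $\hat y_m/m$ on the Banach space $\mathcal Q_N$. By the uniform boundedness principle, $\zeta\in\mathcal Q_N^*$. By the same principle, the pointwise bounded family $\hat y_m-m\zeta$ is bounded in norm. So $\zeta$ is realizable, and $\zeta(\nu_0)\ne0$. ∎

*Proof of Theorem A.* First let $\ell$ be any integer with $0\le\ell\le\dim\mathcal W(G,L,N)$. By Proposition 4 there are linearly independent realizable functionals $\zeta_1,\dots,\zeta_\ell$, with sequences $y^{(i)}_m$. Put
$$\Psi(m_1,\dots,m_\ell)=y^{(1)}_{m_1}\cdots y^{(\ell)}_{m_\ell}.$$
Then $\operatorname{cl}_{G,L}\circ\Psi$ is bounded. By (2), so is $\|\widehat{\Psi(m)}-\sum_im_i\zeta_i\|$. Using (2) again, $\Psi$ is a coarse homomorphism and a quasi-isometric embedding.

Since $\operatorname{asdim}\mathbb Z^\ell=\ell$, this proves "$\le$" in (1). The reverse inequality follows from Lemma 1 when the dimension is finite, and is trivial otherwise.

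Now let $\ell=\dim\mathcal W(G,L,N)<\infty$. Choose $\nu_1,\dots,\nu_\ell\in Q(N)^G$ with $\zeta_i(\nu_j)=\delta_{ij}$. They represent a basis of $\mathcal W(G,L,N)$, and $\boldsymbol\nu(\Psi(m))-m$ is bounded. Replacing $\Psi(m)$ by $\Psi(tm)$ and $\boldsymbol\nu$ by $\boldsymbol\nu/t$, for a large integer $t$, makes this error less than $1/2$.

Let $\Phi$ be $\boldsymbol\nu$ followed by rounding each coordinate to a nearest integer. Then $\Phi\Psi=\mathrm{id}$, which proves part 1.

By Lemma 1, $y\mapsto(\Phi(y),y)$ is a coarse homomorphism and a quasi-isometric embedding. So $\Phi$ is a quasi-isometric embedding on each $d_L$-bounded set $A$. For $y\in A$, the elements $y$ and $\Psi\Phi(y)$ have the same $\Phi$-value and are at bounded $d_L$-distance. They are therefore at bounded $d_N$-distance, which proves part 2.

Given $(m,y)\in\mathbb Z^\ell\times[G,N]$, the image of $y\,\Psi(m-\Phi(y))$ is uniformly close to $(m,y)$. So the embedding is coarsely onto, which proves part 3.

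In the setting of part 4, the central extension $G/[G,N]$ of $G/N$ is again finitely generated and nilpotent-by-(virtually polycyclic). Lemma 3, with $K=L/[G,N]$, shows that every element of $[G,L]$ is within uniformly bounded $\operatorname{cl}_{G,L}$-distance of $[G,N]$. This proves part 4. ∎

## 5. Proof of Theorem B

For $t\ge0$ put $B_t=\{y\in[G,N]:\operatorname{scl}_{G,L}(y)\le t\}$.

### 5.1. The possible kernels

Let $\boldsymbol\nu$ come from a basis of $\mathcal W(G,L,N)$, and suppose that a coarse kernel exists. Then $B_t$ is a coarse kernel for all large $t$. Fix such a $t$.

The set $B_t$ is symmetric. Also $B_tB_t\subseteq B_{2t+1/2}$, which lies within bounded $d_N$-distance of $B_t$. Hence $X=\boldsymbol\nu(B_t)$ is symmetric, contains $0$, and $X+X$ lies in a bounded neighbourhood of $X$. Applying (F3) to the integer points within distance $\ell$ of $X$, we obtain:
$$\boldsymbol\nu(B_t)\text{ is at finite Hausdorff distance from a linear subspace of }\mathbb R^\ell.\tag{4}$$
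By Lemma 1, the coarse homomorphism $\boldsymbol\nu$ is a quasi-isometric embedding on $B_t$. This proves part 1.

### 5.2. A family of presentations

Let $A$ be a finitely generated free group. Let $b_0,b_1,\ldots\in A$ be nontrivial, with $b_k\ne b_j^{\pm1}$ for $k\ne j$.

Let $X,Y,Z$ be copies of the free group $\langle a,t\rangle$. For $k\ge0$, let $x_k,y_k,z_k$ be the respective copies of $[t^{k+1},a]$. These commutators are part of the standard free basis of the commutator subgroup. Put
$$F=A*X*Y*Z,\qquad u_k=x_kb_ky_k,\qquad s_k=u_kz_k^{-1},$$
and let $R$ be the normal closure in $F$ of the $s_k$. Let $\mathbb Z^{(\infty)}$ be the group of finitely supported integer sequences $(n_k)_{k\ge0}$, with basis $(e_k)$ and the $\ell^1$-norm.

**Lemma 5.**

(a) There is an $F$-invariant homomorphism $\kappa:R\to\mathbb Z^{(\infty)}$ with $\kappa(s_k)=e_k$.

(b) There is a set-theoretic section $\sigma:F/R\to F$ with $\sigma(1)=1$ such that every $\sigma(g)\sigma(g')\sigma(gg')^{-1}$ is a product of at most $12$ conjugates of elements $s_k^{\pm1}$.

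The replacement map $\tau$ in the proof is modelled on constructions of Rolli [14] and Hartnick–Schweitzer [15].

*Proof.* Put $H=A*X*Y$ and $U=\langle u_k:k\ge0\rangle\le H$. Expand a reduced word in the $u_k$ into syllables from $A,X,Y$. The only syllables that merge are pairs $y_ky_j^{-1}$ or $x_k^{-1}x_j$ with $k\ne j$, and these products are nontrivial. So every $b_k^{\pm1}$ survives as a syllable. The $u_k$ therefore freely generate $U$, and
$$F/R=H*_UZ,$$
where $u_k$ is identified with $z_k$.

(a) The presentation complex is homotopy equivalent to the double mapping cylinder of two $\pi_1$-injective maps of graphs, so it is aspherical. Hence $R/[R,R]$ is a free $\mathbb Z[F/R]$-module on the $s_k$ (see [16, Chapter II]). Thus $R/[F,R]$ is free abelian on the $s_k$, which gives $\kappa$.

(b) *Step 1: $U$ is malnormal in $H$.* Suppose that $huh^{-1}=u'$ with $h\in H$ and $u,u'\in U\setminus\{1\}$. We must show that $h\in U$. After multiplying $h$ on both sides by elements of $U$, we may assume that $u$ and $u'$ are cyclically reduced in the $u_k$.

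Consider the Bass–Serre tree whose vertices are the elements of $H$ and the left cosets of $A,X,Y$, each element being joined to its three cosets. By the syllable description above, the axes of $u$ and $u'$ pass through cosets of $A$. Each such passage has the form
$$gx_k,\quad gx_kA,\quad gx_kb_k\qquad(g\in U),$$
in one of the two directions.

Since $h$ carries the first axis to the second, $h\{gx_k,gx_kb_k\}=\{g'x_j,g'x_jb_j\}$ for some $g,g'\in U$ and some $k,j$. Then $b_k=b_j$ if the order is preserved, and $b_k=b_j^{-1}$ if it is reversed. The latter is impossible, and the former forces $k=j$. So $hg=g'$, and $h\in U$.

*Step 2: normal forms.* By malnormality, $U\times U$ acts freely on $H\setminus U$ by left and right multiplication.

No double coset $UhU\ne U$ is its own inverse. Indeed, if $h^{-1}=uhu'$, then $h=(u'^{-1}u)h(u'u^{-1})$, so $u=u'$. Then $(hu)^2=1$, and so $h=u^{-1}\in U$.

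We can therefore choose a set $\mathcal D=\mathcal D^{-1}$ of representatives of the double cosets in $H\setminus U$. Each element of $H\setminus U$ is uniquely $udu'$ with $u,u'\in U$ and $d\in\mathcal D$. Reduced expressions in an amalgam are unique up to moving elements of $U$ between adjacent factors. So each $g\in F/R$ has a unique expression
$$g=c_0d_1c_1\cdots d_mc_m,\qquad d_i\in\mathcal D,\quad c_i\in Z,\quad c_i\notin\langle z_k:k\ge0\rangle\ \text{ for }0<i<m.\tag{5}$$

*Step 3: the section.* For $w,w'\in F$, write $w\sim_nw'$ if $w^{-1}w'$ is a product of at most $n$ conjugates of elements $s_k^{\pm1}$. This relation is invariant under left and right multiplication.

Define $\tau:H\to F$ by replacing, in the free product normal form, each $A$-syllable equal to some $b_k^{\pm1}$ with $(x_k^{-1}z_ky_k^{-1})^{\pm1}$. Then $\tau(h)\in hR$ and $\tau(h^{-1})=\tau(h)^{-1}$. The restriction $\tau|_U$ is the isomorphism $u_k\mapsto z_k$.

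Multiplying two normal forms in $H$ involves cancellation followed by at most one merger of syllables. The merger affects at most three replacements, so
$$\tau(h)\tau(h')\sim_3\tau(hh').\tag{6}$$
For $g$ as in (5), put $\sigma(g)=c_0\tau(d_1)c_1\cdots\tau(d_m)c_m$.

Concatenate the expressions (5) for $g$ and $g'$. At the junction, multiply adjacent $Z$-factors and delete blocks $d\cdot1\cdot d^{-1}$ for as long as possible. The same cancellations occur in $\sigma(g)\sigma(g')$. If the result has the form (5), then $\sigma(g)\sigma(g')=\sigma(gg')$.

Otherwise the junction reads $d\,\tau(u)\,d'$ with $d,d'\in\mathcal D$ and $u\in U$. Here $dud'\notin U$: if it were in $U$, uniqueness would give $d'=d^{-1}$ and $u=1$, and the block would have been deleted.

Write $dud'=v\,d''v'$ with $v,v'\in U$ and $d''\in\mathcal D$. Absorbing $\tau(v)$ and $\tau(v')$ into the neighbouring $Z$-factors produces the expression (5) for $gg'$. By (6),
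$$\tau(d)\tau(u)\tau(d')\sim_6\tau(dud')\sim_6\tau(v)\tau(d'')\tau(v').$$
Hence $\sigma(g)\sigma(g')\sim_{12}\sigma(gg')$. ∎

Such a section lets us extend functions from a normal subgroup. Let $w\mapsto\bar w$ be any quotient homomorphism, with a section $\sigma$ satisfying $\sigma(1)=1$. The map $\pi(w)=w\,\sigma(\bar w)^{-1}$ takes values in the kernel, is the identity on the kernel, and satisfies
$$\pi(ww')=\pi(w)\cdot{}^{\sigma(\bar w)}\pi(w')\cdot\sigma(\bar w)\sigma(\bar w')\sigma(\bar w\bar w')^{-1}.\tag{7}$$

### 5.3. The examples

Fix integers $0<p<q$ and put $\theta=q/p$. We apply the construction of §5.2 twice.

First take $A=\langle a,t\rangle$ and $b_k=[t^{k+1},a]$. Call the resulting free group $P$, its relators $r_k$, and the quotient $\Gamma$. Let $\kappa_\Gamma$ and $\sigma_\Gamma$ be given by Lemma 5. Each $r_k$ is a product of four commutators in $P$.

Next take $A=P$, new copies of $X,Y,Z$, and
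$$b_k=r_k^{\,p}\,r_{k-1}^{-q}\qquad(k\ge0,\ r_{-1}=1).$$
Applying $\kappa_\Gamma$ shows that these $b_k$ satisfy the hypotheses of §5.2. From now on $F,R,s_k,\kappa,\sigma$ refer to this second application. Put $G=F/R$, a group with $14$ generators.

Let $\rho:F\to P$ be the retraction killing $X,Y,Z$. Put $M=\ker(F\xrightarrow{\rho}P\to\Gamma)$. Then $R\le M$, and we set $N=M/R$ and $L=G$. We use the same letters for elements of $F$ and their images in $G$.

The homomorphism $\kappa'=\kappa_\Gamma\circ\rho:M\to\mathbb Z^{(\infty)}$ is $F$-invariant. Evaluating on the $s_k$ shows that
$$\kappa'|_R=T\circ\kappa,\qquad\text{where }(Tn)_k=pn_k-qn_{k+1}.$$
Define $f,f':F\to\mathbb Z^{(\infty)}$ by
$$f(w)=\kappa\big(w\,\sigma(wR)^{-1}\big),\qquad f'(w)=\kappa'\big(w\,\sigma_\Gamma(wM)^{-1}\big).$$
These extend $\kappa$ and $\kappa'$. By (7) and Lemma 5, both have defect at most $12$ in the $\ell^1$-norm.

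Let $\phi$ be the homogenization of the coordinate $f_0$. Put $h=p^{-1}\sum_k\theta^k\kappa'_k\in H^1(M)^F$. For $n\in\mathbb Z^{(\infty)}$, telescoping gives
$$p^{-1}\sum_k\theta^k(Tn)_k=n_0.\tag{8}$$
So $h=\kappa_0=\phi$ on $R$. Hence $\phi|_M-h$ descends to some $\nu\in Q(N)^G$. Since $\phi$ is bounded on products of four commutators,
$$\nu(r_k)=-\theta^k/p+O(1).\tag{9}$$

**Lemma 6.** The space $W(G,N)$ is one-dimensional and is spanned by $\nu$.

*Proof.* Let $\mu\in Q(N)^G$. In $G$ we have $b_k=x_k^{-1}z_ky_k^{-1}$, a product of three commutators of elements of $N$. Therefore
$$|p\,\mu(r_k)-q\,\mu(r_{k-1})|\le6D(\mu)\qquad(k\ge0).\tag{10}$$
So $\varepsilon_k=\mu(r_k)-\theta\mu(r_{k-1})$ is bounded. Define the linear functional $\lambda(\mu)=\sum_{j\ge0}\theta^{-j}\varepsilon_j$. Then
$$\mu(r_k)=\sum_{j\le k}\theta^{k-j}\varepsilon_j=\lambda(\mu)\,\theta^k+O(1).$$
Thus $\lambda(\mu)=0$ exactly when the sequence $\mu(r_k)$ is bounded.

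If $\mu$ is a homomorphism, (10) gives $\mu(r_k)=0$ for all $k$. If $\mu$ extends to $G$, then $\mu(r_k)$ is bounded because $\operatorname{cl}_G(r_k)\le4$.

Conversely, suppose that $\mu(r_k)$ is bounded. Regard $\sigma_\Gamma$ as a section of $G\to\Gamma$. By (7) and Lemma 5(b), the function $g\mapsto\mu(g\,\sigma_\Gamma(gN)^{-1})$ is a quasimorphism on $G$. Its homogenization extends $\mu$.

Hence $\ker\lambda=H^1(N)^G+Q(G)|_N$. Finally, $\lambda(\nu)\ne0$ by (9). ∎

The next lemma is the integrality constraint that distinguishes group elements from rational chains.

**Lemma 7.** For every $t$ there is an integer $C$ with the following property. For each $y\in B_t$ there is $n\in\mathbb Z^{(\infty)}$ with
$$\|Tn\|_1\le C,\qquad|\nu(y)-n_0|\le12.$$

*Proof.* For $r\in R$ and $w\in F$ we have $f(rw)=\kappa(r)+f(w)$ and $f'(rw)=T\kappa(r)+f'(w)$. So $Tf-f'$ descends to a map $\Xi:G\to\mathbb Z^{(\infty)}$. Its defect is at most $\Delta=12(p+q+1)$.

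For any signs $\epsilon_k=\pm1$, the function $\sum_k\epsilon_k\Xi_k$ is a real quasimorphism on $G$ of defect at most $\Delta$. Given $y\in B_t$, choose the signs to match those of $\Xi(y)$. Homogenization and Bavard duality give
$$\|\Xi(y)\|_1\le\Delta(4t+1).$$

Lift $y$ to $w\in[F,M]$, and put $n=f(w)$. The invariant homomorphisms $\kappa'$ and $h$ vanish at $w$. Hence $\Xi(y)=Tn$ and $\nu(y)=\phi(w)$. Since $|\phi-f_0|\le12$, the lemma follows. ∎

**Proposition 8.** For $(p,q)=(2,3)$, the coarse kernel of $\iota$ is trivial. For $(p,q)=(1,2)$, it does not exist.

*Proof.* Let $(p,q)=(2,3)$. Suppose that $n\in\mathbb Z^{(\infty)}$ and that $\delta=Tn$ has norm at most $C$. We bound $n_0$ in terms of $C$, using $2n_k=3n_{k+1}+\delta_k$.

Every step satisfies $|n_k|\le2|n_{k+1}|+C$. Across a run $\delta_{k-1}=\dots=\delta_{k-j}=0$ we have $2^jn_{k-j}=3^jn_k$, so $2^j$ divides $n_k$. Either $n_k=0$ or $2^j\le|n_k|$. In both cases $|n_{k-j}|\le|n_k|^2$, whatever the length of the run.

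At most $C$ of the $\delta_k$ are nonzero. Descending from an index beyond the support of $n$, we see that $|n_0|$ is at most the value at $0$ of the $C$-th iterate of $x\mapsto(2x+C)^2$.

By Lemma 7, $\nu$ is therefore bounded on every $B_t$. By Lemmas 1 and 6, every $B_t$ is $d_N$-bounded. So $\{1\}$ is a coarse kernel.

Now let $(p,q)=(1,2)$. Every $b_k$ lies in $[G,N]$, so by induction every $r_k$ does. Hence $r_k\in B_4$, and $\nu(B_4)$ is unbounded by (9). If a coarse kernel existed, (4) would force $\nu(B_t)$ to be coarsely dense in $\mathbb R$ for some $t\ge4$.

By Lemma 7 and (8), $\nu(B_t)$ lies within distance $12$ of the set $E$ of sums of at most $C$ numbers of the form $\pm2^k$, $k\ge0$. The set $E$ meets at most $(2j+1)^C$ residue classes modulo $2^j$. A coarsely dense set of integers meets at least $c\,2^j$ classes, for some $c>0$ independent of $j$. This is a contradiction for large $j$. ∎

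### 5.4. Products

Consider a product pair $(G_1\times G_2,\,N_1\times N_2)$. Homogeneous quasimorphisms are additive on commuting elements, so
$$W(G_1\times G_2,\,N_1\times N_2)=W(G_1,N_1)\oplus W(G_2,N_2).$$
Ordinary and mixed commutator lengths on the product are the maxima of those of the coordinates. The same then holds for the stable lengths. So each $B_t$ is the product of the corresponding sets for the factors. It follows that the product has a coarse kernel exactly when both factors do, and that it is then the product of their coarse kernels.

We have three finitely generated pairs with one-dimensional $W$.

* The genus-two surface group and its commutator subgroup. Here $\dim W=1$ by [4, Theorem 1.1], and the coarse kernel is $\mathbb Z$ by [1] or Theorem A.
* The pair with $(p,q)=(2,3)$, whose coarse kernel is trivial.
* The pair with $(p,q)=(1,2)$, which has no coarse kernel.

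The product of $k$ copies of the first pair and $\ell-k$ copies of the second proves part 2 of Theorem B. The product of $\ell$ copies of the third proves part 3. ∎
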